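\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\CP{{\mathbb C}{\mathbb P}}
\def\M{{\mathcal M}}
\def\G{{\mathcal G}}
\def\LL{{\mathcal L}}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\dist}{dist}

\swapnumbers
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Claim}[Lemma]{Claim}
\newtheorem{Definition}[Lemma]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{noTitle}[Lemma]{}
\numberwithin{Lemma}{section}

\begin{document}
\title[Holomorphic shadows remember the almost complex structure]{Holomorphic shadows remember the almost complex structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

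\begin{abstract}
Let $J$ be a tame almost complex structure on a closed four-manifold that contains an embedded $J$-holomorphic sphere of positive self-intersection. Every tame structure on $\CP^2$ is an example.

We show that if $J$ is not integrable, then its closed holomorphic curves, as a bare collection of subsets, determine it. Any curve-preserving bijection to another tame four-manifold is, off finitely many curves and points, a diffeomorphism that carries $J$ to $\pm J'$. On $\CP^2$ nothing has to be removed.

We also show that the incidence structure of the positive spheres in one homology class is stable if and only if $J$ is integrable. Otherwise it defines the manifold topology and interprets the real field.

By the same method, the complex plane is the only smooth projective plane that is stable, and the only one with a discontinuous collineation.
\end{abstract}

\maketitle

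\section{Introduction}

A closed holomorphic curve in an almost complex manifold $(X,J)$ is a solution of an elliptic equation, but it is also just a subset of $X$. In this paper we forget everything about $(X,J)$, including the topology, except which subsets are curves. We ask how much of $(X,J)$ can be recovered.

The question comes from Kessler's work on \emph{holomorphic shadows}, the images of compact complex manifolds under $J$-holomorphic maps \cite{Ke}. Her aims were to characterize almost complex manifolds by their shadows, and to express Gromov's theory \cite{Gr} in the language of Zariski-type structures \cite{HZ,Z}. She proved that, under a condition on $J$, the shadows form a Zariski-type structure. She also found one fixed structure inside the shadows structures of all tame $J$ on $\CP^2$, and another for $S^2\times S^2$. These embeddings describe what different almost complex structures have in common. They do not say whether the shadows can tell them apart, or whether Gromov's moduli spaces can be added to a Zariski-type structure.

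We answer both questions for tame four-manifolds that contain an embedded holomorphic sphere of positive self-intersection. First, the curves of a non-integrable $J$ determine the topology, the smooth structure, and $J$ up to sign, on the open dense set swept out by such spheres (Theorem~\ref{thmA}). Second, integrability is a model-theoretic property. The incidence structure of one family of such spheres is definable in the complex field if $J$ is integrable, and interprets the real field if it is not (Theorem~\ref{thmB}).

The closest earlier result is algebraic. Koll\'ar, Lieblich, Olsson and Sawin \cite{KLOS} showed that a normal complex projective variety of dimension at least two is determined by its Zariski topology, up to an automorphism of the field $\C$. Castle and O'Gorman \cite{CO} extended this to quasi-projective varieties, using Zilber's trichotomy. A non-integrable structure comes with no function field and no linear systems, so those arguments do not apply. The conclusion is also different, since nothing plays the role of the field automorphisms. From \cite{KLOS} we take the idea of combining pencils with uncountability.

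The projective plane of $J$-lines in $\CP^2$ was studied by Sikorav \cite{Si} and McKay \cite{McK1,McK2}. In particular, McKay showed that the dual plane is almost complex only in the standard case. B\"odi and Kramer proved that \emph{continuous} isomorphisms of smooth projective planes are smooth \cite{BK,Bo2}. Our method shows that continuity is automatic for every smooth projective plane except the complex one, and that none of the others is stable (Theorem~\ref{thmC}). Stable non-Desarguesian planes do exist \cite{Ba}; see also \cite{TZ}.

In Section~\ref{sec:def} we give the background and state the theorems. In Section~\ref{sec:pencil} we describe pencils of spheres. Section~\ref{sec:top} contains the main construction: from a projectivity whose graph is not a line we obtain a definable set that has both interior and exterior points. In Section~\ref{sec:int} we apply it to non-integrable structures, and in Section~\ref{sec:rec} we recognize the spheres among all curves. Section~\ref{sec:ex} treats Gromov's examples and smooth projective planes.

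\section{Rational surfaces and their shadows}\label{sec:def}

\subsection*{Curves in dimension four}
Smooth means $C^\infty$. A \emph{tame surface} is a closed connected four-manifold $X$ with a smooth almost complex structure $J$ that is tamed by some symplectic form $\omega$. A \emph{curve} is the image of a non-constant $J$-holomorphic map from a closed connected Riemann surface. Every curve has a simple parametrization $u\colon\Sigma\to X$, which defines its genus and its homology class. A point of the curve is \emph{smooth} if it has one preimage and $u$ is an immersion there. The other points form a finite set $\Sing C$.

\begin{noTitle}\label{facts}
We use the following standard facts; see \cite{MS}, and \cite{HLS} for (4).
\begin{enumerate}
\item Distinct curves meet in finitely many points. Each contributes a positive number to the intersection number. This number is $1$ exactly when both curves are smooth there and transversal.
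\item A simple map $u\colon\Sigma\to X$ in a class $\alpha$ satisfies $c_1(\alpha)-\chi(\Sigma)\le\alpha\cdot\alpha$, with equality exactly when $u$ is an embedding.
\item A sequence of spheres with marked points in a fixed class has a subsequence that converges to a stable map. Only finitely many classes of bounded area contain spheres.
\item A non-zero element of the kernel of a real-linear Cauchy--Riemann operator on a line bundle has isolated zeros, with leading terms $az^m$, $m\ge 1$. The multiplicities add up to the degree. If $C$ is an embedded sphere with $C\cdot C=k\ge0$, the nearby curves form a manifold of dimension $2k+2$. Its tangent space at $C$ is the kernel $V_C$ of such an operator on the normal bundle.
\end{enumerate}
\end{noTitle}

We call a finite union of curves and points \emph{thin}. Thin sets have measure zero and connected complements. By (1), they are closed under intersection and satisfy the descending chain condition.

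\subsection*{Shadows and incidence structures}

\begin{Definition}
A \emph{positive sphere} is an embedded $J$-holomorphic sphere of positive self-intersection. A tame surface is \emph{rational} if it contains a positive sphere. We then denote by $X^\circ$ the union of all positive spheres.
\end{Definition}

By McDuff's theorem \cite{Mc}, such an $X$ is diffeomorphic to a blow-up of $\CP^2$ or to $S^2\times S^2$. So $H_2(X)$ is torsion-free and $b^+(X)=1$. Every complex rational surface is an example, and so is a generic tame structure on any of these manifolds. We will see that $X\smallsetminus X^\circ$ is thin, and that it is empty in the examples considered in \cite{Ke}.

\begin{Definition}
A \emph{curve isomorphism} between tame surfaces is a bijection $\varphi\colon X\to X'$ such that a subset $C\subset X$ is a curve if and only if $\varphi(C)$ is a curve.
\end{Definition}

No continuity or measurability is assumed. The curves are the irreducible one-dimensional shadows in $X$, so an isomorphism of shadows structures in the sense of \cite{Ke} gives a curve isomorphism.

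\begin{Theorem}\label{thmA}
Let $(X,J)$ be a rational surface with $J$ not integrable. Let $\varphi$ be a curve isomorphism from $(X,J)$ to a tame surface $(X',J')$. Then $(X',J')$ is rational, and $\varphi$ restricts to a diffeomorphism $X^\circ\to X'^\circ$ that carries $J$ to $J'$ or to $-J'$.
\end{Theorem}

{\bf Notation:} If $A$ is the class of a positive sphere, $\M_A$ is the set of curves in $A$ and $X_A$ is their union. We write $\G_A$ for the two-sorted structure $(X_A,\M_A,\in)$. Definable means first-order definable with parameters. A topology is \emph{definable} if there is a definable family of sets $N_{z,t}$ such that, for each point $z$, the non-empty $N_{z,t}$ form a neighbourhood base at $z$.

\begin{Theorem}\label{thmB}
Let $A$ be the class of a positive sphere in a tame surface $(X,J)$.
\begin{enumerate}
\item If $J$ is integrable, then $\G_A$ is definable in the field $\C$.
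\item If $J$ is not integrable, then the manifold topology of $X_A$ is definable in $\G_A$, and $\G_A$ interprets the field $\R$.
\end{enumerate}
In particular, $J$ is integrable if and only if $\G_A$ is stable.
\end{Theorem}

A \emph{smooth projective plane} is a projective plane whose points and lines form closed manifolds of positive dimension, such that joining and intersecting are smooth maps. Its dimension is $2$, $4$, $8$ or $16$ \cite{CPP,McK2}.

\begin{Theorem}\label{thmC}
Let $\Pi$ be a smooth projective plane that is not isomorphic to the complex projective plane. Then every abstract isomorphism from $\Pi$ to a smooth projective plane is a diffeomorphism, and the incidence structure $\Pi$ is unstable.
\end{Theorem}

\section{Pencils of spheres}\label{sec:pencil}

Fix the class $A$ of a positive sphere, and put $k=A\cdot A$ and $\M=\M_A$. By \ref{facts}(2), every curve in $\M$ is an embedded sphere. By \ref{facts}(4), evaluation of $V_C$ at any $k+1$ distinct points of $C$ is injective, hence an isomorphism onto the sum of the normal spaces. So the map
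\begin{equation}\label{ev}
\{(C,z_0,\dots,z_k)\mid C\in\M,\ z_i\in C\text{ distinct}\}\longrightarrow X^{k+1}
\end{equation}
is a local diffeomorphism. It is injective by \ref{facts}(1).

A set $B$ of $k$ points is \emph{admissible} if it lies on a curve in $\M$. The \emph{pencil} $P_B=\{C\in\M\mid B\subset C\}$ is then a two-manifold. Two of its members meet exactly in $B$, and transversally. A \emph{degenerate member} is a Gromov limit $\Theta=\sum m_iC_i$ of members that is not itself a member. Results like the next lemma are well known (compare \cite{Mc,LZ}); we prove the form that we need.

\begin{Lemma}\label{pencil}
Let $B$ be admissible and $b\in B$.
\begin{enumerate}
\item There are finitely many degenerate members. Each is connected and has at least two components, none of which is in $\M$. Each point of $B$ lies on exactly one of its components. It meets every member only in $B$, where it is smooth and transversal to that member.
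\item If members $C_j$ converge to a member or a degenerate member $\Theta$, then near $b$ they are embedded discs that converge smoothly to $\Theta$.
\item Let $Z_B$ be the union of the degenerate members. Every $z\notin Z_B\cup B$ lies on exactly one member $\pi_B(z)$, and $\pi_B$ is a submersion.
\item The map $\tau_b\colon P_B\to\PP(T_bX)$, $C\mapsto T_bC$, is a diffeomorphism onto a cofinite subset.
\item Let $z_j\to b$ with $z_j\ne b$. Suppose that, in a chart, the complex line in $T_bX$ spanned by $z_j-b$ tends to $t$. Then $t=\tau_b(C)$ if and only if $\pi_B(z_j)$ is defined for large $j$ and tends to $C$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\Theta=\sum m_iC_i$ be a degenerate member. Its components have area less than $\omega(A)$, so they are not in $\M$. For a member $C$ we have $\Theta\cdot C=k$ and $B\subset\Theta\cap C$. Hence $\Theta\cap C=B$, and each point of $B$ lies on exactly one $C_i$, which has $m_i=1$ and is smooth and transversal to $C$ there. In particular $\Theta$ is not a multiple of one curve. As it is connected,
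\[
\#(B\cap C_i)=A\cdot C_i=m_i\,C_i\cdot C_i+\sum_{j\ne i}m_j\,C_j\cdot C_i>m_i\,C_i\cdot C_i .
\]
It follows that $C_i\cdot C_i<\#(B\cap C_i)$. So $C_i$ is the only curve in its class that contains $B\cap C_i$. There are finitely many possible classes and multiplicities, which proves (1).

For (2), mark the points of $B$ and take a limiting stable map. Exactly one point of its non-constant components is mapped to $b$, and the map is an immersion there. A maximal tree of constant components mapped to $b$ would carry one node and at most one marked point, contrary to stability. So no bubbling occurs over $b$.

The union of the sets $C\smallsetminus B$, $C\in P_B$, is open by \eqref{ev}. By compactness it is closed in the connected set $X\smallsetminus(Z_B\cup B)$. This gives (3).

The map $\tau_b$ is injective. It is a local diffeomorphism, since a non-zero element of $V_C$ that vanishes on $B$ has only simple zeros. By (2), its image is closed in the complement of the finitely many tangents of degenerate members. This gives (4).

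For (5), take a member or degenerate member through each $z_j$. By (2), any limit of a subsequence of these is tangent to $t$ at $b$. No other member, degenerate or not, has the same tangent as $C$.
\end{proof}

\begin{Definition}\label{weak}
A \emph{weak plane} consists of a manifold $Y$ of points and a manifold $\LL$ of lines, both of dimension $2l>0$. Each line is an $l$-dimensional submanifold of $Y$, and the set $P_p$ of lines through a point $p$ is an $l$-dimensional submanifold of $\LL$. We require:
\begin{itemize}
\item (W1) Distinct points $p,q$ lie on at most one line $p\vee q=pq$. Distinct lines $m,n$ have at most one common point $m\wedge n$, and are transversal there. The operations $\vee,\wedge$ have open domains and are smooth. The map $\pi_p\colon z\mapsto p\vee z$ is a submersion to $P_p$.
\item (W2) If $p\notin m$, then all but finitely many points of $m$ are joined to $p$, and all but finitely many lines through $p$ meet $m$.
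\item (W3) The tangent spaces at $p$ of the lines through $p$, together with finitely many further $l$-dimensional subspaces, partition the non-zero vectors of $T_pY$.
\item (W4) Let $\ell\in P_p$. If $c_j\to\ell$ in $\LL$, and $n_j\in P_p$ stay outside a neighbourhood of $\ell$, then $n_j\wedge c_j$ exists for large $j$ and tends to $p$.
\end{itemize}
An \emph{isomorphism} is a pair of bijections, on points and on lines, that preserves incidence.
\end{Definition}

\begin{Claim}\label{net}
Let $E$ be a set of $k-1$ points on a curve in $\M$. Let $\LL$ be the set of curves in $\M$ that contain $E$, and let $Y_E$ be their union with $E$ removed. Then $(Y_E,\LL)$ is a weak plane with $l=2$. The complements of $Y_E$, $X_A$ and $X^\circ$ are thin, and $X_A$ is a finite union of sets $Y_E$.
\end{Claim}

\begin{proof}
For $p\in Y_E$ we have $P_p=P_{E\cup\{p\}}$. By Lemma~\ref{pencil}(3), the sets $Y_E$, $X_A$ and $X^\circ$ are unions of sets with thin complements. The descending chain condition gives the last assertion.

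Property (W1) follows from \eqref{ev} and \ref{facts}(1). If $p\notin m$, then $m$ meets $Z_{E\cup\{p\}}$ in a finite set. A line through $p$ meets $m$ outside $E$ unless it is tangent to $m$ at a point of $E$, and for each such point this happens for at most one line. This gives (W2). Property (W3) is Lemma~\ref{pencil}(4).

For (W4), we may assume that $n_j$ converges to a member or degenerate member $\Theta\ne\ell$. It is transversal to $\ell$ at $p$. By Lemma~\ref{pencil}(2), $n_j$ meets $c_j$ at a point that tends to $p$.
\end{proof}

\section{Defining the topology of a weak plane}\label{sec:top}

Fix a weak plane. For points $p,q$ off a line $m$, the \emph{perspectivity}
\[
[p,m,q]\colon P_p\dashrightarrow P_q,\qquad n\mapsto q\vee(n\wedge m),
\]
is a diffeomorphism between cofinite subsets, with inverse $[q,m,p]$. A \emph{projectivity} is a composition of perspectivities. Projectivities are definable, and isomorphisms carry them to projectivities.

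{\bf Notation:} Let $u,v$ be joined to a point $o$ by distinct lines. For $a\in P_o\smallsetminus\{ou,ov\}$ put $\sigma_a=[u,a,v]$. In the chart $(\pi_u,\pi_v)$ at $o$, the line $a$ is the graph of $\sigma_a$. For any projectivity $g\colon P_u\dashrightarrow P_v$ with $g(ou)=ov$ put
\[
\Phi_g(t)=o\vee\bigl(t\wedge g(t)\bigr)\in P_o,
\]
wherever this is defined. Thus $\Phi_g$ gives the secants from $o$ to the graph of $g$. We call $g$ \emph{framed} if, in addition, the line $uv$ exists and $g(uv)=uv$. In that case $D(g)$ denotes the set of values $\Phi_g(t)$ for $t\ne ou,uv$.

\begin{Definition}
A set $D\subset P_p$ is \emph{bounded away from} $\ell\in P_p$ if, for every isomorphism $\varphi$ onto a weak plane, $\varphi(\ell)$ is not in the closure of $\varphi(D)$.
\end{Definition}

\begin{Lemma}\label{ext}
If $g$ is framed, then $D(g)$ is bounded away from $ov$.
\end{Lemma}

\begin{proof}
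Isomorphisms preserve the hypothesis and the definition of $D(g)$. So it is enough to show that $ov$ is not in the closure of $D(g)$. Suppose that $b_j=o\vee z_j\to ov$, where $z_j=t_j\wedge s_j$, $s_j=g(t_j)$ and $t_j\ne ou,uv$. Then $s_j\neq ov,uv$, and $z_j$ is on none of the lines $ou,ov,uv$. After passing to a subsequence there are two cases.

First let $s_j\to ov$, so that $t_j\to ou$. The map $F(t,b)=v\vee(t\wedge b)$ is smooth near $(ou,ov)$ in $P_u\times P_o$. It equals $ov$ when $t=ou$, and also when $b=ov$. Since $s_j=F(t_j,b_j)$,
\[
\dist(s_j,ov)\le c\,\dist(t_j,ou)\,\dist(b_j,ov).
\]
This is impossible, because $g$ is a local diffeomorphism at $ou$.

Now let $s_j$ stay away from $ov$. By (W4), $z_j=s_j\wedge b_j\to v$. Hence $t_j\to uv$ and $s_j\to uv$. The map $G(s,b)=u\vee(s\wedge b)$ is smooth near $(uv,ov)$ in $P_v\times P_o$. It equals $uv$ when $s=uv$, and also when $b=ov$. Since $t_j=G(s_j,b_j)$,
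\[
\dist(t_j,uv)\le c\,\dist(s_j,uv)\,\dist(b_j,ov).
\]
This is impossible, because $g$ is a local diffeomorphism at $uv$.
\end{proof}

\begin{Lemma}\label{sum}
Let $D\subset P_p$ be definable and bounded away from $\ell$. Suppose that it contains a submanifold $S$ of dimension $r$, where $1\le r<l$. Then there is a definable set, in the pencil of another point of $\ell$, that is bounded away from $\ell$ and contains a submanifold of dimension $r+1$.
\end{Lemma}

\begin{proof}
Choose distinct points $p_1=p,p_2,p_3$ on $\ell$, a line $b\in S$, and a point $z\in b\smallsetminus\{p\}$ joined to $p_2$ and $p_3$. Write $d\pi_i$ for the differential of $\pi_{p_i}$ at $z$, and $K_i$ for its kernel. The $K_i$ are pairwise complementary. The space $W=\{\xi\in K_2\mid d\pi_1\xi\in T_bS\}$ has dimension $r$. Fix $0\ne\xi\in W$.

By (W2) and (W3), for all but finitely many $\eta\in K_1$ the vector $\xi+\eta$ is tangent to a line $m$ through $z$ that meets $\ell$ and avoids $p_1,p_2$. Choose such an $\eta$ with $d\pi_3\eta\notin d\pi_3W$. Put $\rho=[p_1,m,p_2]$ and
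\[
D^*=\{p_3\vee(n\wedge\rho(n'))\mid n,n'\in D\}.
\]
The map $S\times S\dashrightarrow D^*$ given by this formula is smooth near $(b,b)$. Varying $n$ shows that the image of its differential contains $d\pi_3W$. Varying $n'$ in the direction $d\pi_1\xi$ moves $n\wedge\rho(n')$ with velocity $\eta$. So the rank is at least $r+1$.

It remains to bound $D^*$. The following argument is valid in any isomorphic weak plane. Since $\rho$ is injective and is a local diffeomorphism with $\rho(\ell)=\ell$, the set $\rho(D)$ stays away from $\ell$. Suppose that $c_j=p_3\vee z_j\to\ell$, where $z_j=n_j\wedge\rho(n_j')$. By (W4), $z_j=n_j\wedge c_j\to p_1$ and $z_j=\rho(n'_j)\wedge c_j\to p_2$, a contradiction.
\end{proof}

The next lemma is due to B\"odi and Kramer for smooth projective planes \cite{BK}, and to B\"odi for smooth stable planes \cite{Bo2}. We prove it for weak planes, using canonical coordinates of a local loop.

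\begin{Lemma}\label{smooth}
An isomorphism $\varphi$ of weak planes that is continuous on every pencil is a diffeomorphism on points.
\end{Lemma}

\begin{proof}
Let $p_1,p_2,p_3$ be joined to a point $z$ by distinct lines. Near $z$ we have $\pi_{p_3}=F(\pi_{p_1},\pi_{p_2})$, where $F$ is smooth with invertible partial derivatives. Take a chart of $P_{p_3}$ centered at $p_3z$. Transfer it to the other two pencils so that $F(x,0)=x$ and $F(0,y)=y$. Do the same in the target, obtaining $F'$. On all three pencils $\varphi$ is now given by the same continuous map $f$, and
\[
f(F(x,y))=F'(f(x),f(y)).
\]
The map $x\mapsto F(x,x)$ has derivative twice the identity at $0$, so it is smoothly linearizable \cite{St}. We may therefore choose the charts so that $F(x,x)=2x$ and $F'(x,x)=2x$. Then $f(2x)=2f(x)$ near $0$, and for small $x,y$,
\[
f\bigl(2^nF(2^{-n}x,2^{-n}y)\bigr)=2^nF'\bigl(2^{-n}f(x),2^{-n}f(y)\bigr).
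\]
Letting $n\to\infty$ gives $f(x+y)=f(x)+f(y)$. So $f$ is linear and injective. On points $\varphi$ is locally $(f,f)$. Thus it is a bijective immersion, hence a diffeomorphism.
\end{proof}

\begin{Proposition}\label{main}
Suppose that a weak plane has a framed projectivity $g$ for which $D(g)$ contains a smooth embedded arc. Then the topologies of $Y$ and of the pencils are definable. Moreover, every isomorphism onto a weak plane is a diffeomorphism on points.
\end{Proposition}

\begin{proof}
By Lemmas~\ref{ext} and~\ref{sum}, there is a definable $D\subset P_p$ that has non-empty interior and is bounded away from a line $\ell$. Choose $q\in\ell\smallsetminus\{p\}$ and $m_0\in P_q\smallsetminus\{\ell\}$. Choose a line $b$ in the interior of $D$ that meets $m_0$, and put $w=b\wedge m_0$. For $m\in P_w\smallsetminus\{b,m_0\}$ define
\[
N_m=[p,m,q](D)\subset P_q .
\]
The perspectivity sends $b$ to $m_0$, so $N_m$ is a neighbourhood of $m_0$.

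We claim that $N_m$ shrinks to $m_0$ as $m\to m_0$. Otherwise there are $m_j\to m_0$ and $t_j\in D$ such that $s_j=[p,m_j,q](t_j)$ stays away from $m_0$. By (W4), $s_j\wedge m_j\to q$. Then $t_j=p\vee(s_j\wedge m_j)\to\ell$, a contradiction. So the $N_m$ form a neighbourhood base at $m_0$.

Let $\varphi$ be an isomorphism. The same argument in the target shows that $\varphi(N_m)$ shrinks to $\varphi(m_0)$ as $\varphi(m)\to\varphi(m_0)$. Hence every neighbourhood of $\varphi(m_0)$ contains some $\varphi(N_m)$. That is, $\varphi$ is continuous on $P_q$ at $m_0$.

Now let $n$ be any line and $r\in n$. Choose a line $c\ne m_0,n$ that meets $m_0$ at some $y\ne q$ and meets $n$ at some $y'\ne r$. Choose $s\in c\smallsetminus\{y,y'\}$, and lines $a\in P_y\smallsetminus\{m_0,c\}$ and $a'\in P_{y'}\smallsetminus\{c,n\}$. Then $[s,a',r]\circ[q,a,s]$ sends $m_0$ to $n$. So $\varphi$ is continuous on $P_r$ at $n$, and Lemma~\ref{smooth} applies.

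Let $\rho$ range over the products of two perspectivities $P_q\dashrightarrow P_r$ with $\rho(m_0)=n$. The sets $\rho(N_m)$ form a neighbourhood base at $n$, definable uniformly in $(r,n)$. The topology of $Y$ is then definable through the charts $(\pi_{r_1},\pi_{r_2})$.
\end{proof}

\section{Integrability and stability}\label{sec:int}

We return to the weak plane $(Y_E,\LL)$ of Claim~\ref{net}. If $y\ne u$ is a point on $n\in P_u$, then $d\pi_u$ identifies $T_yX/T_yn$ with $T_nP_u$. So $J$ induces a complex structure $j_y$ on $T_nP_u$.

For $o,u,v$ as in Section~\ref{sec:top}, we obtain a complex-linear splitting
\[
T_oX=T_{ou}P_u\oplus T_{ov}P_v\cong\C\oplus\C .
\]
The derivative of $\sigma_a$ at $ou$ is multiplication by the slope $\lambda(a)$ of $T_oa$. By Lemma~\ref{pencil}(4), $\lambda(a)$ takes all but finitely many values.

\begin{Lemma}\label{nonlin}
If $J$ is not integrable, there is a framed projectivity $g$ whose derivative at $ou$ is not complex-linear for this splitting.
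\end{Lemma}

\begin{proof}
Suppose that, for some $u$, the structure $j_y$ is independent of $y$ on each line through $u$. Then $P_u$ becomes a Riemann surface and $\pi_u$ is $J$-holomorphic. If this held for two points $u_1,u_2$, then $(\pi_{u_1},\pi_{u_2})$ would give holomorphic coordinates off a thin set. The Nijenhuis tensor would then vanish identically.

So there are a point $u$, a line $n\in P_u$ and points $o,o_1\in n$ with $j_o\ne j_{o_1}$. These two structures give the same orientation, since $n\smallsetminus(E\cup\{u\})$ is connected. Hence they do not commute.

Choose $v\notin n$ joined to $u,o,o_1$. Choose lines $a_1,a_2$ through $o_1$ that avoid $u,v$, meet $uv$, and have slopes with non-real ratio. The projectivity $h=[v,a_2,u]\circ[u,a_1,v]$ fixes $n$ and $uv$. Its derivative at $n$ is $s+tj_{o_1}$ with $s,t\in\R$ and $t\ne0$, so it does not commute with $j_o$. Take $g=\sigma_a\circ h$, where $a\in P_o\smallsetminus\{ou,ov\}$ meets $uv$.
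\end{proof}

\begin{noTitle}\label{secants}
Let $g$ be any projectivity with $g(ou)=ov$. As $t$ varies near $ou$, the points $t\wedge g(t)$ form a smooth surface through $o$. Its tangent plane $W$ is the graph of the derivative of $g$. Let $K(g)\subset\PP(T_oX)$ be the set of complex lines that meet $W$ non-trivially. If $W$ is complex, $K(g)$ is a point. Otherwise $W$ is totally real and $K(g)$ is a round circle.

We identify $P_o$ with its cofinite image in $\PP(T_oX)$. By Lemma~\ref{pencil}(5),
\begin{equation}\label{lim}
K(g)\cap P_o=\{b\in P_o\mid \Phi_g(t_j)\to b\text{ for some }t_j\to ou\}.
\end{equation}
\end{noTitle}

\begin{Corollary}\label{rigid}
If $J$ is not integrable, the conclusions of Proposition~\ref{main} hold for $(Y_E,\LL)$.
\end{Corollary}

\begin{proof}
Take $g$ from Lemma~\ref{nonlin}. Choose a direction in $W$ whose complex span lies in $P_o$. By Lemma~\ref{pencil}(5), $\Phi_g$ is defined on a small open sector with vertex $ou$ around the corresponding direction. It has different limits along different rays of the sector. So its differential is somewhere non-zero, and $D(g)$ contains an arc.
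\end{proof}

\subsection*{Proof of Theorem \ref{thmB}}
If $J$ is integrable, then $X$ is projective, because it contains a curve of positive self-intersection \cite[Chapter IV]{BHPV}. The set $\M_A$ is a constructible subset of a Chow variety. So $\G_A$ is definable in $\C$, and is stable.

Suppose that $J$ is not integrable. The topology of $X_A$ is definable by Corollary~\ref{rigid} and Claim~\ref{net}. It remains to interpret $\R$, which also implies instability.

Fix a framed projectivity $g_0$ as in Lemma~\ref{nonlin}, with its point $o$. The set \eqref{lim} is definable, uniformly in the parameters of $g$, since the topologies of the pencils are definable. Let $u,v$ vary, and apply this to $g=\sigma_a\sigma_b^{-1}\sigma_c$. Then $K(g)$ is the point of slope $\lambda(a)\lambda(c)/\lambda(b)$. As a function of $c$, this is the M\"obius transformation of $\PP(T_oX)$ that fixes $ou$ and $ov$ and sends $b$ to $a$.

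We have obtained a definable family of partial maps of $P_o$ with cofinite domains. It represents every M\"obius transformation with exactly two fixed points, both in $P_o$. These form a dense Zariski-open subset of $\PGL_2(\C)$, so every element of the group is a product of two of them. Two M\"obius transformations are equal if and only if they agree at three points. Hence the group $\PGL_2(\C)$ is interpretable, together with its partial action on $P_o$.

The set $K(g_0)\cap P_o$ is definable and is cofinite in a circle. The stabilizer of this circle consists of the transformations that send some three points of this set into the set. So it is a definable subgroup. It is isomorphic to $\PGL_2(\R)$, which interprets the real field.\qed

\begin{Remark}
A Zariski-type structure with the essential uncountability property has finite Morley rank \cite{Z}. So $\G_A$ is interpretable in such a structure if and only if $J$ is integrable. This does not conflict with \cite{Ke}, where each curve is a closed set but the family $\M_A$ is not part of the structure.
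\end{Remark}

\section{Recognizing spheres among curves}\label{sec:rec}

A curve isomorphism preserves the number of common points of two curves. It is not clear a priori that it preserves multiplicities, smoothness or genus.

We write $C_j\to C$ if the curves have simple parametrizations, defined on one surface, that converge smoothly. The first lemma recovers multiplicities by counting points. The device of taking roots goes back to a lemma of Bedford, Lyubich and Smillie on holomorphic discs \cite{BLS}.

\begin{Lemma}\label{split}
Let $C\ne\Gamma$ be curves and $C_j\to C$. Suppose that each point of $C\cap\Gamma$ is a smooth point of $C$, and has a neighbourhood in which no $C_j$ meets $C$. Then $\#(C_j\cap\Gamma)\ge C\cdot\Gamma$ for large $j$.
\end{Lemma}

\begin{proof}
Near $y\in C\cap\Gamma$ choose smooth oriented coordinates $(x,w)\in\C^2$ with $C=\{w=0\}$. For large $j$, the curve $C_j$ contains a graph $w=f_j(x)$ over a fixed disc, where $f_j$ has no zeros and $f_j\to0$ uniformly.

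Let $s\mapsto(x(s),w(s))$, $|s|\le1$, be a small branch of $\Gamma$ at $y$. Its intersection number $\mu\ge1$ with $C$ is the winding number of $w$ around its only zero $s=0$. So $w=\psi^\mu$, where $\psi$ is continuous and has winding number $1$ on the boundary. Also $f_j=\psi_j^\mu$ with $\psi_j$ continuous and nowhere zero.

For large $j$ and each $\mu$-th root of unity $\zeta$, the equation $\psi(s)=\zeta\psi_j(x(s))$ has a solution, by a degree argument. These $\mu$ solutions are distinct and non-zero. Small branches are injective, and are disjoint away from $y$. Summing over branches and points gives the bound.
\end{proof}

\begin{Lemma}\label{many}
Let $\alpha$ be a class in a tame surface $X'$, with $\alpha\cdot\alpha\le k$ and $k\ge1$. Suppose that the $(k+1)$-tuples of points lying on a curve in $\alpha$ do not form a null set in $X'^{\,k+1}$. Then $\alpha\cdot\alpha=k$, and $\alpha$ is the class of a positive sphere.
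\end{Lemma}

\begin{proof}
A curve with $k+1$ distinct marked points can be represented by a simple holomorphic map $u\colon(\Sigma,j)\to X'$. Here the points $z_0,\dots,z_k\in\Sigma$ are fixed, and $(\Sigma,j)$ lies in one of countably many smooth finite-dimensional families. For each family, the pairs $(j,u)$ are zeros of a smooth Fredholm section over a separable Banach manifold. Evaluation at the $z_i$ is a smooth map on that manifold.

Consider a zero at which the linearization has kernel of dimension $d$. By finite-dimensional reduction, all nearby zeros lie in a $d$-dimensional submanifold whose tangent space at each of them contains the kernel. So the zeros with $d$-dimensional kernel are covered by countably many manifolds whose tangent spaces at these zeros equal the kernels. By Sard's theorem, there is a pair $(j,u)$ in the class $\alpha$ for which evaluation maps the kernel onto $\bigoplus_i T_{u(z_i)}X'$.

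Let $N$ be the generalized normal bundle of $u$; see \cite{IS} and \cite[Section 3]{We}. It is a quotient line bundle of $u^*TX'$ of degree $c_1(\alpha)-\chi(\Sigma)-Z$, where $Z\ge0$ counts the zeros of $du$. The kernel above projects into the kernel $V$ of a real-linear Cauchy--Riemann operator on $N$. Thus $V\to\bigoplus_iN_{z_i}$ is onto. Some non-zero element of $V$ vanishes at $k$ points, so by \ref{facts}(2) and (4),
\[
k\le\deg N\le c_1(\alpha)-\chi(\Sigma)\le\alpha\cdot\alpha\le k .
\]
Hence $u$ is an embedding, $\alpha\cdot\alpha=\deg N=k$, and $\dim V=2k+2$.

The elements of $V$ that vanish at $z_2,\dots,z_k$ form a four-dimensional space $V_0$. A non-zero $s\in V_0$ has zero divisor $z_2+\dots+z_k+\zeta(s)$. This defines a continuous map $\zeta$ from the unit sphere $S^3\subset V_0$ to $\Sigma$. The condition $\zeta(s)=z$ consists of two real linear equations: the value of $s$ at $z$ vanishes or, if $z$ is one of $z_2,\dots,z_k$, its complex-linear derivative vanishes. So the fibres of $\zeta$ are non-empty and connected.

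A lift of $\zeta$ to the universal cover of $\Sigma$ is therefore constant on the fibres, and descends to a section of the cover. Hence $\Sigma$ is a sphere.
\end{proof}

\begin{Proposition}\label{recog}
Let $\varphi\colon X\to X'$ be a curve isomorphism of tame surfaces, and let $A$ be the class of a positive sphere in $X$. Then $\varphi(\M_A)=\M_\alpha$, where $\alpha$ is the class of a positive sphere in $X'$ and $\alpha\cdot\alpha=A\cdot A$.
\end{Proposition}

\begin{proof}
Put $k=A\cdot A$, and denote images under $\varphi$ by primes. Fix one simple parametrization of each curve in $X'$. Call $C\in P_B$ \emph{good for $B$} if $C'$ is a limit of other curves in $\varphi(P_B)$. The space of smooth maps from closed surfaces to $X'$ is second countable, so all but countably many members are good. Two members of $\varphi(P_B)$ meet only in $B'$, and two curves in $\varphi(\M_A)$ have at most $k$ common points. So Lemma~\ref{split} gives:
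\begin{itemize}
\item[$(*)$] If $C$ is good for $B$, and $\Gamma\in\M_A$ is such that $\Gamma'$ avoids $B'\cup\Sing C'$, then $C'\cdot\Gamma'\le k$.
\end{itemize}

Call a class \emph{frequent for $B$} if it contains uncountably many curves of $\varphi(P_B)$. Let $\beta_1,\beta_2$ be frequent for disjoint admissible sets $B_1,B_2$. We claim that
\begin{equation}\label{freq}
0\le\beta_1\cdot\beta_2\le k\le\beta_i\cdot\beta_i\qquad(i=1,2).
\end{equation}
The outer inequalities follow from positivity of intersections. For the middle one, recall that a point outside $B_i$ lies on at most one member of $P_{B_i}$. So we can choose $C$ good for $B_1$ and disjoint from $B_2$, with $C'$ in $\beta_1$. We can then choose $\Gamma\in P_{B_2}$ such that $\Gamma'$ is in $\beta_2$ and avoids $B_1'\cup\Sing C'$. Now apply $(*)$.

\emph{Finding the class.}
The curves of $\varphi(P_B)$ cover the complement of a thin set. So there is a class $\alpha(B)$ such that those in $\alpha(B)$ cover a set that is not null. This class is frequent for $B$.

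Let $T\subset X'^{\,k}$ be the set of ordered tuples $B'$ with $B$ admissible. By Lemma~\ref{pencil}(3), if at most $k$ points lie on a curve of $\varphi(\M_A)$, they still do after adding any point outside some thin set. So a tuple in $T$ can be chosen one point at a time, avoiding any prescribed null set at each step. By Fubini's theorem, $T$ is not contained in a Borel null set.

Hence there is a class $\alpha$ such that $T_\alpha=\{B'\in T\mid\alpha(B)=\alpha\}$ is not null. In particular, $T_\alpha$ contains a tuple disjoint from any given finite set. By \eqref{freq}, $\alpha\cdot\alpha=k$. The set of $(k+1)$-tuples that lie on a curve in $\alpha$ has a non-null fibre over each point of $T_\alpha$. By Fubini's theorem again, it is not contained in a Borel null set. Lemma~\ref{many} shows that $\alpha$ is the class of a positive sphere. Thus $X'$ is rational.

\emph{All but countably many members of each pencil.}
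Let $\beta$ be frequent for an admissible set $B$. Applying \eqref{freq} to $B$ and a disjoint tuple from $T_\alpha$ gives $0\le\alpha\cdot\beta\le k\le\beta\cdot\beta$. Since $b^+(X')=1$, we have $(\alpha\cdot\beta)^2\ge(\alpha\cdot\alpha)(\beta\cdot\beta)$, with equality only for proportional classes. So $\beta=\alpha$. Thus all but countably many curves of $\varphi(P_B)$ belong to $\M_\alpha$, and $B'$ is admissible for $\alpha$.

\emph{All members.}
Let $C\in\M_A$, and choose a set $B$ of $k$ points on $C$. Choose an admissible set $B_1$ disjoint from $C$, and a curve $\Gamma$ good for $B_1$ with $\Gamma'\in\M_\alpha$. As $\Gamma'$ is smooth, $(*)$ gives $\alpha\cdot C'\le k$.

Suppose that $C'\notin\M_\alpha$. Then $C'$ meets the members of the pencil $P_{B'}\subset\M_\alpha$ only in $B'$. So it is a component of a degenerate member. By Lemma~\ref{pencil}(1), another component $\Delta'$ meets $C'$. It avoids $B'\subset C'$, so it is disjoint from every member of $P_{B'}$. The curve $\Delta=\varphi^{-1}(\Delta')$ then meets $C$ and is disjoint from some other member of $P_B$. This gives both $\Delta\cdot A>0$ and $\Delta\cdot A=0$, a contradiction.

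So $\varphi(\M_A)\subset\M_\alpha$. The same result for $\varphi^{-1}$ shows that $\varphi^{-1}(\M_\alpha)$ lies in a single class, which must be $A$.
\end{proof}

\subsection*{Proof of Theorem \ref{thmA}}
By Proposition~\ref{recog}, applied to $\varphi$ and to $\varphi^{-1}$, the surface $X'$ is rational and $\varphi(X^\circ)=X'^\circ$. For each $A$ and $E$, the map $\varphi$ restricts to an isomorphism of weak planes $Y_E\to Y_{\varphi(E)}$. By Corollary~\ref{rigid}, this is a diffeomorphism. The open sets $Y_E$ cover $X^\circ$, so $\varphi\colon X^\circ\to X'^\circ$ is a diffeomorphism.

Let $z\in Y_E$ and put $I=d\varphi^{-1}\circ J'\circ d\varphi$ on $T_zX$. The tangent space of each line through $z$ is $I$-invariant. By Lemma~\ref{pencil}(4) and continuity, so is every $J$-complex line. Hence $I\xi=c(\xi)\xi$ with $c(\xi)\in\C$ for each $\xi\ne0$. Additivity on complex-independent vectors shows that $c$ is constant, so $I=\pm J$. The sign is constant because $X^\circ$ is connected.\qed

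\section{Gromov's examples and smooth projective planes}\label{sec:ex}

\begin{Example}
Let $J$ be a tame almost complex structure on $\CP^2$. Any two points lie on a unique $J$-holomorphic line \cite[2.4.A]{Gr}. So $X^\circ=\CP^2$, and Claim~\ref{net} applies with $k=1$ and $E=\emptyset$.
\end{Example}

\begin{Corollary}
Let $J,J'$ be tame almost complex structures on $\CP^2$, with $J$ not integrable. Every bijection of $\CP^2$ that carries the $J$-curves onto the $J'$-curves, or only the $J$-lines onto the $J'$-lines, is a diffeomorphism that carries $J$ to $\pm J'$.
\end{Corollary}

\begin{proof}
The first case is Theorem~\ref{thmA}. The second follows from Corollary~\ref{rigid} and the last paragraph of the proof of that theorem.
\end{proof}

For the standard structure this fails, because a discontinuous automorphism of $\C$ induces a discontinuous curve isomorphism.

\begin{Example}
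Let $J$ on $S^2\times S^2$ be tamed by the product of two equal area forms. There are two transversal rulings by $J$-spheres \cite{Gr}. The diagonal class has a stable representative through any three points. By area and adjunction, its only degenerations are unions of one sphere from each ruling. So three points, no two on one sphere of a ruling, lie on a positive sphere. Again $X^\circ=X$, and for non-integrable $J$ every curve isomorphism is a diffeomorphism on all of $X$.
\end{Example}

\subsection*{Proof of Theorem \ref{thmC}}
In a smooth projective plane of dimension $2l$, lines and pencils are embedded $l$-spheres, and distinct lines are transversal. The tangent spaces of the lines through a point partition the non-zero tangent vectors. See \cite{Bo1,McK2}. So (W1)--(W3) hold with no exceptions, and (W4) follows from the compactness of pencils.

Suppose that $\Pi$ is Pappian. Being compact and connected, it is the real or the complex plane with its usual topology \cite{CPP}, hence by assumption the real one. Its collineations are projective transformations, so Lemma~\ref{smooth} applies. It interprets $\R$, so it is unstable.

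Suppose that $\Pi$ is not Pappian. By the classical characterization of Pappian planes through projectivities \cite{Pi}, some projectivity $h\ne\mathrm{id}$ of a pencil $P_u$ fixes three distinct lines $n,w,t_0$. Choose points $o\in n$ and $v\in w$ other than $u$, and a line $a\in P_o\smallsetminus\{ou,ov\}$. Then $g=\sigma_a\circ h$ is framed, and $\Phi_g$ is smooth on $P_u\smallsetminus\{n,w\}$.

If $D(g)$ contains no arc, then $\Phi_g$ is locally constant. On each component of its domain we then have $g=\sigma_b$ for some $b$. For $l\ge2$ there is one component. For $l=1$ there are two, but $b$ is the same on both, since $T_ob$ is the graph of the derivative of $g$ at $n$. So $\sigma_a\circ h=\sigma_b$. Evaluating at $t_0$ gives $a=b$, and hence $h=\mathrm{id}$, a contradiction.

Thus Proposition~\ref{main} applies. Every isomorphism is a diffeomorphism on points, and hence on lines. The topology is definable, so some definable family of sets contains an infinite strictly decreasing chain. Therefore $\Pi$ is unstable.\qed

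\begin{Remark}
We do not know whether $X^\circ$ can always be replaced by $X$ in Theorem~\ref{thmA}. This would require enough curves through the points that lie on no positive sphere. Also, Lemma~\ref{ext} uses differentiability, so our proof of Theorem~\ref{thmC} does not cover arbitrary compact connected topological planes.
\end{Remark}

\end{document}
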